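\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bigo}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ale}{\alpha^{\mathcal T}_\varepsilon(A)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Toeplitz pseudospectral abscissa for arbitrary $\eps$]
{Computing the structured pseudospectral abscissa of a Toeplitz matrix for perturbations of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

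\begin{abstract}
The fixed point iteration of Butt\`a, Guglielmi and Noschese for the structured
$\eps$-pseudospectral abscissa of a Toeplitz matrix is known to converge locally
when $\eps$ is small. Its behavior for arbitrary $\eps$ is studied here. For
tridiagonal matrices it is shown to converge, from its standard starting point
and for every $\eps>0$, to a globally rightmost point. The exact linear rate is
found, and the abscissa is expressed as the minimum of an explicit convex
function of one real variable. For matrices with at most two nonzero
off-diagonals every nondegenerate local maximizer is attracting, whatever $\eps$
is, and this is false with three. Finally, there are $3\times3$ Toeplitz matrices
whose unique optimal perturbation is unstable and for which the iteration is
attracted by a cycle of period two.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
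\label{sec:1}

When a Toeplitz matrix $A$ comes from a model with constant coefficients, an
error in the coefficients changes the values on its nonzero diagonals and
preserves the structure. The eigenvalues reached by such changes, of Frobenius
norm at most $\eps$, form the structured $\eps$-pseudospectrum. Their largest
real part, the structured pseudospectral abscissa, decides whether stability
survives all these errors.

Butt\`a, Guglielmi and Noschese \cite{BGN} proposed to compute this number by a
structured version of the iteration of Guglielmi and Overton \cite{GO11}. They
proved two results about it. For a tridiagonal matrix whose spectrum is not on a
vertical line, the fixed point is unique when $\eps$ is below a threshold
$\eps_n$ \cite[Theorem 3.1]{BGN}. For a general Toeplitz matrix, the iteration is
locally linearly convergent under a condition which holds for small $\eps$
\cite[Theorems 4.5 and 4.6]{BGN}. They also observed convergence for large
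$\eps$ in their experiments.

Later work has mainly produced other methods: subspace acceleration \cite{KV14}
and perturbative initializations \cite{AM25} in the unstructured case, monotone
step size control for real perturbations \cite{GGMO}, and gradient flows for
general linear structures \cite{GLS,GL}. In particular, \cite{GLS} proves local
convergence of a rank-one flow to strong local optima. These results do not
concern the iteration of \cite{BGN}, and they do not guarantee that a global
optimum is found. For Toeplitz structures, approximations of structured
pseudospectra are given in \cite{NR}, and an exact formula for the structured
distance to singularity of a symmetric tridiagonal matrix is given in \cite{N22}.
We know of no convergence theorem for the iteration of \cite{BGN} that goes
beyond those recalled above.

Here we ask whether the iteration converges for every $\eps$. For tridiagonal
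matrices the answer is yes, in a strong sense: the convergence is global, and the
limit is a globally rightmost point. Vertical spectra are included, apart from
one choice of starting eigenvalue at which the iteration cannot make progress.
For general Toeplitz matrices the answer is no, already in dimension three and
even locally at the global optimum. Local convergence to every nondegenerate
maximizer, for every $\eps$, holds with up to two nonzero off-diagonals and can
fail with three. For two off-diagonals other than the tridiagonal pair we prove
only this local statement.

Two classical ideas guide the tridiagonal analysis. Global optimality is
certified by a diagonal scaling, as in the upper bound for the structured
singular value \cite{D82} and in the formula for the real stability radius
\cite{Q95}. Convergence is measured in the hyperbolic metric, as suggested by the
Schwarz--Pick lemma. That lemma does not apply, because the normalization of the
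perturbation destroys analyticity. The main point is that the hyperbolic lengths
of \emph{consecutive} steps decrease nevertheless.

Section \ref{sec:2} recalls the algorithm. Section \ref{sec:3} contains the
global theorem for tridiagonal matrices. Section \ref{sec:4} determines the exact
local rate for any Toeplitz structure and treats two off-diagonals. Section
\ref{sec:5} compares the formulas with an experiment of \cite{BGN} and constructs
the counterexamples.

\section{The algorithm}
\label{sec:2}

Let $A\in\bb C^{n\times n}$, $n\ge2$, be a Toeplitz matrix, and let $\mc S$ be
the space of complex Toeplitz matrices supported on the nonzero diagonals of $A$.
We write $\langle X,Y\rangle=\operatorname{trace}(X^*Y)$, denote the Frobenius
norm by $\|\cdot\|$, and denote by $X|_{\mc S}$ the orthogonal projection of $X$
on $\mc S$. The structured pseudospectrum and its abscissa are
\[
\Lambda^{\mc T}_\eps(A)=\bigcup_{\Delta\in\mc S,\ \|\Delta\|\le\eps}\Lambda(A+\Delta)\;,
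\qquad \ale=\max\{\Re\lambda\colon\lambda\in\Lambda^{\mc T}_\eps(A)\}\;.
\]

A simple eigenvalue $\lambda$ of $B\in\mc S$ depends holomorphically on $B$. If
$x,y$ are right and left unit eigenvectors with $y^*x>0$, then (see \cite{NP})
\begin{equation}
\label{grad}
\lambda'(B)[X]=\langle G(B),X\rangle\quad\forall\,X\in\mc S\;,
\qquad G(B)=\frac{yx^*|_{\mc S}}{y^*x}\;.
\end{equation}
Thus $G$ is the gradient of $\Re\lambda$ for the real inner product
$\Re\langle\cdot,\cdot\rangle$ on $\mc S$. In this notation the method of
\cite{BGN} reads as follows.

\medskip
\noindent{\bf Algorithm 1.} Start from $E_0=0$. For $k=0,1,\ldots$, take a
rightmost eigenvalue $\lambda_k$ of $B_k=A+\eps E_k$ (if $k\ge1$, one nearest to
$\lambda_{k-1}$), and with this eigenvalue put
\[
E_{k+1}=M_\eps(E_k):=\frac{G(A+\eps E_k)}{\|G(A+\eps E_k)\|}\;.\qquad\diamond
\]

\begin{definition}
A fixed point $E_*$ of $M_\eps$ is \emph{regular} if $B_*=A+\eps E_*$ has only
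one rightmost eigenvalue, and this is simple. It is then a critical point of the
smooth function $E\mapsto\Re\lambda(A+\eps E)$ on the unit sphere of $\mc S$. It
is a \emph{nondegenerate maximizer} if the Hessian of this function on the sphere
is negative definite at $E_*$.
\end{definition}

\section{The tridiagonal case}
\label{sec:3}

Let $T(\sigma,\delta,\tau)$ be the tridiagonal Toeplitz matrix with $\sigma$
below, $\delta$ on, and $\tau$ above the diagonal. Its eigenvalues are (see,
e.g., \cite{NPR})
\begin{equation}
\label{eig}
\delta+2w\cos\frac{h\pi}{n+1}\;,\qquad h=1,\ldots,n\;,\qquad w^2=\sigma\tau\;.
\end{equation}
Let $A=T(\sigma_0,\delta_0,\tau_0)$ with $\sigma_0\tau_0\ne0$. This is necessary
for $A$ to have a simple eigenvalue. We put $\iota=1$ if the main diagonal
belongs to the structure and $\iota=0$ otherwise; either choice is allowed,
whatever $\delta_0$ is. For $t\in\bb R$ define
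\begin{gather*}
c=\cos\frac{\pi}{n+1}\;,\qquad
N(t)=\sqrt{\frac{\iota}{n}+\frac{2c^2\cosh 2t}{n-1}}\;,\qquad
v(t)=\rme^{-t}\sigma_0+\rme^{t}\bar\tau_0\;,\\
\Psi(t)=\Re\delta_0+c\,|v(t)|+\eps N(t)\;.
\end{gather*}
Finally, let $m$ be the distance from $0$ to the segment joining $\sigma_0$ and
$\bar\tau_0$, and let
\[
q=\frac{\eps}{\eps+m\sqrt{n-1}}\;.
\]
We have $m=0$ if and only if $\sigma_0\tau_0<0$, that is, if and only if the
spectrum of $A$ is vertical. So $m>0$ is the assumption made in
\cite[Section 3]{BGN}.

\begin{theorem}
\label{teo:1}
For every $n\ge2$, every $\sigma_0\tau_0\ne0$ and every $\eps>0$,
\begin{equation}
\label{formula}
\ale=\min_{t\in\bb R}\Psi(t)\;.
\end{equation}

1) If $m>0$, there is exactly one matrix $B_*\in A+\mc S$ with
$\|B_*-A\|\le\eps$ that has an eigenvalue of real part $\ale$, and
$\Lambda^{\mc T}_\eps(A)$ has exactly one rightmost point $\lambda_*$.
Algorithm~1 is well defined and
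\[
B_k-B_*=\bigo(q^k)\;,\qquad \lambda_k-\lambda_*=\bigo(q^k)\;,\qquad
\ale-\Re\lambda_k=\bigo(q^{2k})\;.
\]

2) If $m=0$ and the starting eigenvalue $\lambda_0$ is not $\delta_0$, then
Algorithm~1 is well defined, $B_k$ converges, and $\lambda_k$ converges to a
point of $\Lambda^{\mc T}_\eps(A)$ with real part $\ale$.
\end{theorem}

We first reduce the algorithm to a map of one complex variable. If
$\sigma\tau\notin(-\infty,0]$, take $\Re w>0$ in \eqref{eig}. Then
$\lambda=\delta+2cw$ is simple and is the only rightmost eigenvalue. Set
\[
z=\frac\sigma w=\frac w\tau=\rme^{\zeta}\;,\qquad \zeta=t+\rmi\varphi\;.
\]
Since $d\lambda=d\delta+c\,(z^{-1}d\sigma+z\,d\tau)$, \eqref{grad} gives
\begin{equation}
\label{G}
G=T\Big(\frac{c}{(n-1)\bar z},\ \frac\iota n,\ \frac{c\bar z}{n-1}\Big)\;,
\qquad \|G\|=N(t)\;.
\end{equation}
Hence the next matrix in the algorithm is $B(z)=T(\sigma(z),\delta(z),\tau(z))$,
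where
\begin{equation}
\label{step}
\sigma(z)=\sigma_0+\kappa(t)\rme^{-t+\rmi\varphi}\;,\quad
\tau(z)=\tau_0+\kappa(t)\rme^{t-\rmi\varphi}\;,\quad
\delta(z)=\delta_0+\frac{\iota\eps}{nN(t)}\;,
\end{equation}
and
\[
\kappa(t)=\frac{\eps c}{(n-1)N(t)}\;.
\]
The following lemma recognizes the fixed points which are globally optimal.

\begin{lemma}
\label{lem:opt}
We have $\ale\le\Psi(t)$ for every $t$. Suppose that $z=\rme^{t+\rmi\varphi}$ and
$w\in\bb C$ satisfy $\sigma(z)=wz$ and $\tau(z)=w/z$. Then
\begin{equation}
\label{vfix}
v(t)=2\big(\Re w-\kappa(t)\cosh2t\big)\rme^{\rmi\varphi}\;.
\end{equation}
If $\Re w\ge\kappa(t)\cosh2t$, then the eigenvalue $\delta(z)+2cw$ of $B(z)$ has
real part $\ale=\Psi(t)=\min\Psi$. If this inequality is strict, no other matrix
of $A+\mc S$ within distance $\eps$ of $A$ has an eigenvalue with this real part.
\end{lemma}

\begin{proof}
Whenever $w^2=\sigma\tau$, we have
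\[
|\rme^{-t}\sigma+\rme^t\bar\tau|^2\ge2|\sigma\tau|+2\Re(\sigma\tau)=4(\Re w)^2\;.
\]
Let $\Delta=T(\hat\sigma,\hat\delta,\hat\tau)\in\mc S$ with $\|\Delta\|\le\eps$.
By \eqref{eig}, every eigenvalue $\lambda$ of $A+\Delta$ satisfies
\begin{equation}
\label{chain}
\begin{split}
\Re\lambda&\le\Re(\delta_0+\hat\delta)
+c\,\big|v(t)+\rme^{-t}\hat\sigma+\rme^t\overline{\hat\tau}\big|\\
&\le\Re\delta_0+c\,|v(t)|+|\hat\delta|+c\,\rme^{-t}|\hat\sigma|+c\,\rme^t|\hat\tau|
\le\Psi(t)\;.
\end{split}
\end{equation}
The last step is the Cauchy--Schwarz inequality, since
$\|\Delta\|^2=n|\hat\delta|^2+(n-1)(|\hat\sigma|^2+|\hat\tau|^2)$.

Now let $z,w$ be as in the statement. The number
$\rme^{-t}\sigma(z)+\rme^t\overline{\tau(z)}$ equals
$2(\Re w)\rme^{\rmi\varphi}$. By \eqref{step} it also equals
$v(t)+2\kappa(t)\cosh(2t)\,\rme^{\rmi\varphi}$. This proves \eqref{vfix}. If
$\Re w\ge\kappa(t)\cosh2t$, it follows that
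\[
\Re\big(\delta(z)+2cw\big)=\Re\delta_0+c\,|v(t)|
+\frac{\eps}{N(t)}\Big(\frac\iota n+\frac{2c^2\cosh2t}{n-1}\Big)=\Psi(t)\;.
\]
As $\|B(z)-A\|=\eps$, the upper bound is attained. If the inequality is strict,
then $v(t)\neq0$. Equality in the last step of \eqref{chain} determines the
moduli of $\hat\sigma,\hat\delta,\hat\tau$, and equality in the preceding step
then determines their arguments.
\end{proof}

A diagonal unitary similarity replaces $(\sigma,\tau)$ by
$(\rme^{\rmi\chi}\sigma,\rme^{-\rmi\chi}\tau)$. It commutes with the algorithm
and rotates the segment joining $\sigma_0$ and $\bar\tau_0$. We may therefore
assume that
\begin{equation}
\label{norm}
\Re\sigma_0\ge m\;,\qquad \Re\tau_0\ge m\;.
\end{equation}
Let $\bb H=\{z\colon\Re z>0\}$, on which we take $|\varphi|<\pi/2$. By
\eqref{step}, if $z\in\bb H$ then $\sigma(z),\tau(z)\in\bb H$. With principal
square roots, the parameters $w$ and $z$ of the matrix $B(z)$ are then
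\[
W(z)=\sqrt{\sigma(z)}\sqrt{\tau(z)}\in\bb H\;,\qquad
\Phi(z)=\frac{\sqrt{\sigma(z)}}{\sqrt{\tau(z)}}\in\bb H\;.
\]
So, once it is in $\bb H$, the algorithm is the iteration $z_{k+1}=\Phi(z_k)$,
with $B_{k+1}=B(z_k)$ and $w_{k+1}=W(z_k)$. We recall that the hyperbolic
distance $d$ on $\bb H$ is complete and is given by
\[
\sinh\frac{d(z,z')}2=D(z,z'):=\frac{|z-z'|}{2\sqrt{\Re z\,\Re z'}}
=\frac{|\sinh\frac12(\zeta-\zeta')|}{\sqrt{\cos\varphi\cos\varphi'}}\;.
\]

\begin{proposition}
\label{prop:1}
Assume \eqref{norm}. Let $z_1\in\bb H$, and let $z_{j+1}=\Phi(z_j)$ and
$w_{j+1}=W(z_j)$ for $j=1,2$. Write $z_j=\rme^{\zeta_j}$,
$\zeta_j=t_j+\rmi\varphi_j$ and $\kappa_j=\kappa(t_j)$. Then
\begin{equation}
\label{cos}
\kappa_j\cosh(t_j+t_{j+1})\cos\varphi_j\le q\,\Re w_{j+1}\cos\varphi_{j+1}\;,
\qquad j=1,2\;,
\end{equation}
with equality if $\Re\sigma_0=\Re\tau_0=0$, and
\begin{equation}
\label{contr}
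D(z_2,z_3)\le q\,\frac{2\sqrt{\Re w_2\,\Re w_3}}{|w_2+w_3|}\,D(z_1,z_2)
\le q\,D(z_1,z_2)\;.
\end{equation}
\end{proposition}

\begin{proof}
Write $\sigma_{j+1}=\sigma(z_j)=w_{j+1}z_{j+1}$ and
$\tau_{j+1}=\tau(z_j)=w_{j+1}/z_{j+1}$. Since $\|B(z_j)-A\|=\eps$, both numbers
$\kappa_j\rme^{\pm t_j}$ are at most $\eps/\sqrt{n-1}$. By \eqref{step} and
\eqref{norm},
\[
q\,\Re\sigma_{j+1}\ge\kappa_j\rme^{-t_j}\cos\varphi_j\;,\qquad
q\,\Re\tau_{j+1}\ge\kappa_j\rme^{t_j}\cos\varphi_j\;,
\]
with equality if $\Re\sigma_0=\Re\tau_0=0$. Substituting these in the identity
\[
2\Re w_{j+1}\cos\varphi_{j+1}
=\rme^{-t_{j+1}}\Re\sigma_{j+1}+\rme^{t_{j+1}}\Re\tau_{j+1}
\]
gives \eqref{cos}.

Next put $s_j=\sinh\frac12(\zeta_{j+1}-\zeta_j)$ and
$\mu=\frac12(\zeta_2+\zeta_3)$. From $\sigma_j=w_j\rme^{\zeta_j}$ and
$\tau_j=w_j\rme^{-\zeta_j}$, $j=2,3$, we get
\[
2(w_2+w_3)\,s_2=\rme^{-\mu}(\sigma_3-\sigma_2)-\rme^{\mu}(\tau_3-\tau_2)\;.
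\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{cs}
4|w_2+w_3|^2|s_2|^2\le2\cosh(t_2+t_3)
\big(|\sigma_3-\sigma_2|^2+|\tau_3-\tau_2|^2\big)\;.
\end{equation}
Let $C_j=\cosh2t_j$. By \eqref{step},
\[
|\sigma_3-\sigma_2|^2+|\tau_3-\tau_2|^2
=2\kappa_1^2C_1+2\kappa_2^2C_2
-4\kappa_1\kappa_2\cosh(t_1+t_2)\cos(\varphi_2-\varphi_1)\;.
\]
As functions of $C=\cosh 2t$, the quantity $\kappa$ is decreasing and $\kappa C$
is increasing. Therefore $(\kappa_2-\kappa_1)(\kappa_2C_2-\kappa_1C_1)\le0$, that
is,
\[
\kappa_1^2C_1+\kappa_2^2C_2\le\kappa_1\kappa_2(C_1+C_2)
=2\kappa_1\kappa_2\cosh(t_1+t_2)\cosh(t_2-t_1)\;.
\]
Since $\cosh(t_2-t_1)-\cos(\varphi_2-\varphi_1)=2|s_1|^2$, we obtain
\[
|\sigma_3-\sigma_2|^2+|\tau_3-\tau_2|^2\le8\kappa_1\kappa_2\cosh(t_1+t_2)\,|s_1|^2\;.
\]
We insert this in \eqref{cs} and use \eqref{cos} for $j=1$ and $j=2$:
\[
\begin{split}
|w_2+w_3|^2|s_2|^2&\le4\,\kappa_1\cosh(t_1+t_2)\;\kappa_2\cosh(t_2+t_3)\;|s_1|^2\\
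&\le4q^2\,\Re w_2\,\Re w_3\,\frac{\cos\varphi_3}{\cos\varphi_1}\,|s_1|^2\;.
\end{split}
\]
Division by $|w_2+w_3|^2\cos\varphi_2\cos\varphi_3$ gives the first inequality in
\eqref{contr}. The second follows from $|w_2+w_3|\ge\Re w_2+\Re w_3$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{teo:1}}. We treat the two cases separately
and obtain \eqref{formula} in each.

\medskip
\noindent Case 1): $m>0$. By \eqref{norm},
$z_0=\sqrt{\sigma_0}/\sqrt{\tau_0}\in\bb H$, so the algorithm is the orbit of
$z_0$ under $\Phi$. Here $q<1$, and Proposition \ref{prop:1} gives
\[
d(z_k,z_{k+1})\le2D(z_k,z_{k+1})\le2q^kD(z_0,z_1)\;.
\]
Hence $z_k$ converges to a fixed point $z_*\in\bb H$, and
\[
d(z_k,z_*)\le\frac{2q^k}{1-q}\,D(z_0,z_1)\;.
\]
Put $w_*=W(z_*)$. At $z_*$, inequality \eqref{cos} reads
\begin{equation}
\label{cert}
\kappa(t_*)\cosh2t_*\le q\,\Re w_*<\Re w_*\;.
\end{equation}
Lemma \ref{lem:opt} now proves \eqref{formula} and shows that $B_*=B(z_*)$ is the
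only optimal matrix. It has only one rightmost eigenvalue because $\Re w_*>0$.
The first two error bounds hold because $B_{k+1}$ and $\lambda_{k+1}$ are smooth
functions of $z_k$. The third holds because $E_k$ lies on the unit sphere for
$k\ge1$, and its limit is a critical point of $\Re\lambda(A+\eps E)$ there.

\medskip
\noindent Case 2): $m=0$. All eigenvalues of $A$ are rightmost. Since
$\lambda_0\ne\delta_0$, we can write $\lambda_0=\delta_0+2c_0w_0$, where $c_0>0$
is one of the cosines in \eqref{eig} and $w_0$ is a purely imaginary square root
of $\sigma_0\tau_0$. By a diagonal unitary similarity we make
$z_0=\sigma_0/w_0$ positive. After conjugating $A$ if necessary, we have
\[
\sigma_0=\rmi P\;,\qquad\tau_0=\rmi Q\;,\qquad P,Q>0\;.
\]
The gradient of $\lambda_0$ is the matrix in \eqref{G} with $c_0$ in place of
$c$. So the off-diagonal entries of $B_1$ lie in $\bb H$, and from $z_1\in\bb H$
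on the algorithm iterates $\Phi$. We proceed in three steps.

\smallskip
i) \emph{The chordal distance between $z_k$ and $z_{k+1}$ tends to zero.} By
\eqref{contr}, $D(z_k,z_{k+1})$ decreases to a limit $D_\infty$. For
$z\in\bb H$, \eqref{step} gives $\arg\sigma(z)>\varphi$ and
$\arg\tau(z)>-\varphi$, so $\Im W(z)>0$. The factor containing $w_2,w_3$ in
\eqref{contr} is therefore strictly less than one. If $(z_k)$ has a limit point
$z\in\bb H$, then by continuity
$D(z,\Phi(z))=D(\Phi(z),\Phi^2(z))=D_\infty$, which forces $D_\infty=0$. If it
has none, then $\Re z_k/(1+|z_k|^2)\to0$. In both cases the claim follows from
\[
\frac{|z-z'|^2}{(1+|z|^2)(1+|z'|^2)}
=4D(z,z')^2\,\frac{\Re z}{1+|z|^2}\,\frac{\Re z'}{1+|z'|^2}\;.
\]

\smallskip
ii) \emph{The sequence $z_k$ converges on the Riemann sphere.} We have
$z_{k+1}^2\tau(z_k)=\sigma(z_k)$. By i), every limit point $z\ne0,\infty$
satisfies $\sigma(z)/z=z\,\tau(z)$, with $|\varphi|\le\pi/2$. By \eqref{step}
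this means
\[
(P\rme^{-t}-Q\rme^t)\cos\varphi=0\;,\qquad
(P\rme^{-t}+Q\rme^t)\sin\varphi=2\kappa(t)\sinh2t\;.
\]
If $\cos\varphi\ne0$, these equations determine $t$ and $\varphi$. If
$\varphi=\pm\pi/2$, squaring the second one gives a polynomial equation in
$\rme^t$, which is nontrivial because it fails at $t=0$. So there are finitely
many limit points, and by i) there is only one, say $z_*$.

\smallskip
iii) \emph{The limit is optimal.} The equality case of \eqref{cos} gives
\begin{equation}
\label{ratio}
\frac{\cos\varphi_{k+1}}{\cos\varphi_k}
=\frac{\kappa(t_k)\cosh(t_k+t_{k+1})}{\Re w_{k+1}}\;.
\end{equation}
Since $0<\cos\varphi_k\le1$, this ratio cannot have a limit larger than one. The
$w_k$ are bounded, and $\kappa(t)\rme^{|t|}\to\eps/\sqrt{n-1}$ as
$|t|\to\infty$. So if $z_*$ were $0$ or $\infty$, the ratio would tend to
infinity. Hence $z_*\neq0,\infty$. Consequently $B_k\to B(z_*)$ and
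$w_k\to w_*=\sigma(z_*)/z_*=z_*\tau(z_*)$. By \eqref{ratio} again,
$\Re w_*\ge\kappa(t_*)\cosh2t_*$. Lemma \ref{lem:opt} shows that
$\lim\lambda_k=\delta(z_*)+2cw_*$ has real part $\ale=\min\Psi$.

As $n\ge2$, an eigenvalue $\lambda_0\ne\delta_0$ always exists. So
\eqref{formula} is proved in all cases. \qed

\begin{remark}
The exception in 2) arises only for odd $n$ and cannot be removed. If
$\lambda_0=\delta_0$, then $G=\iota I/n$. For $\iota=0$ the first step is not
defined. For $\iota=1$ the algorithm stays at $\delta_0+\eps/\sqrt n$, which is
not rightmost because $N(t)>1/\sqrt n$.
\end{remark}

\begin{remark}
The function $\Psi$ is strictly convex. Indeed, with
$\rme^{2t_0}=|\sigma_0/\tau_0|$ and $w_0^2=\sigma_0\tau_0$, we have
$|v(t)|^2=4|w_0|^2\sinh^2(t-t_0)+4(\Re w_0)^2$, and $N(t)^2$ is a positive affine
function of $\sinh^2t$. Formula \eqref{formula} also shows that the structured
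distance to instability of a stable $A$ is
\[
\max_{t\in\bb R}\frac{-\Re\delta_0-c\,|v(t)|}{N(t)}\;.
\]
\end{remark}

\begin{remark}
The uniqueness statement of \cite[Theorem 3.1]{BGN} holds with the explicit
threshold $\eps_n=m\sqrt{n-1}$. Indeed, by Lemma \ref{lem:opt}, the parameters of
a regular fixed point other than the optimal one satisfy
$0<\Re w<\kappa(t)\cosh2t$. Then \eqref{vfix} gives
\[
m(\rme^{-t}+\rme^t)\le|v(t)|<2\kappa(t)\cosh2t
\le\frac{\eps}{\sqrt{n-1}}(\rme^{-t}+\rme^t)\;,
\]
so $\eps>\eps_n$. For large $\eps$ uniqueness is false. If $\sigma_0=\tau_0=1$
and $\kappa(0)>1$, both $z=1$ and $z=-1$ give regular fixed points. Theorem
\ref{teo:1} says that the algorithm selects the right one.
\end{remark}

\section{Local Error Analysis}
\label{sec:4}

We return to an arbitrary Toeplitz structure. Let $E_*$ be a regular fixed point,
with $G_*=G(B_*)$, and let $\lambda''$ be the complex second derivative of the
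rightmost eigenvalue at $B_*$. Define the real-linear self-adjoint operator $H$
on $\mc S$ by
\begin{equation}
\label{H}
\Re\langle X,HX\rangle=\frac{\eps}{\|G_*\|}\,\Re\lambda''[X,X]\;.
\end{equation}
Let $J$ be the compression of $H$ to the tangent space
$\mc V=\{X\in\mc S\colon\Re\langle E_*,X\rangle=0\}$, and let $r$ be the spectral
radius of $J$. Linearizing a normalized gradient step is standard. What is
special here is that $\lambda$ is holomorphic, so that the form \eqref{H} changes
sign when $X$ is replaced by $\rmi X$.

\begin{theorem}
\label{teo:2}
Let $\eps>0$ and let $E_*$ be a regular fixed point.

1) The derivative of $M_\eps$ on the unit sphere at $E_*$ is $J$, and
\[
\limsup_{E\to E_*,\ \|E\|=1}\frac{\|M_\eps(E)-E_*\|}{\|E-E_*\|}=r\;.
\]
Thus the iteration converges locally with linear rate $r$ if $r<1$, and $E_*$ is
unstable if $r>1$.

2) $E_*$ is a nondegenerate maximizer if and only if all eigenvalues of $J$ are
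less than $1$. In that case at most one of them, counted with multiplicity, is
less than or equal to $-1$.
\end{theorem}

\begin{proof}
The map $E\mapsto G(A+\eps E)$ has derivative $\|G_*\|H$ at $E_*$, since $G$ is
the gradient of $\Re\lambda$. The map $Y\mapsto Y/\|Y\|$ has derivative
$\|G_*\|^{-1}$ times the projection on $\mc V$ at $G_*=\|G_*\|E_*$. So the
derivative of $M_\eps$ is $J$. As $J$ is self-adjoint, its norm is $r$. The rest
of 1) is the principle of linearized stability.

For a unit vector $X\in\mc V$, the second derivative of $\Re\lambda(A+\eps E)$
along the great circle $E=E_*\cos s+X\sin s$, at $s=0$, is
\[
\eps^2\Re\lambda''[X,X]-\eps\Re\langle G_*,E_*\rangle
=\eps\|G_*\|\big(\Re\langle X,JX\rangle-1\big)\;.
\]
This proves the equivalence in 2). The complex hyperplane
$\{X\in\mc S\colon\langle E_*,X\rangle=0\}$ has real codimension one in $\mc V$.
If $J<I$, every nonzero $X$ in it satisfies
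\[
\Re\langle X,JX\rangle=-\Re\langle\rmi X,J(\rmi X)\rangle>-\|X\|^2\;.
\]
The last claim follows by the Courant--Fischer theorem.
\end{proof}

Convergence to a nondegenerate maximizer can therefore be lost only through a
single eigenvalue of $J$ reaching $-1$. This never happens with two
off-diagonals, a class which contains Examples 1 and 2 of \cite{BGN}.

\begin{theorem}
\label{teo:3}
Suppose that $A$ has at most two nonzero diagonals besides the main one. Then,
for every $\eps>0$, every nondegenerate maximizer has $r<1$, so that the
iteration converges to it locally and linearly.
\end{theorem}

\begin{proof}
A triangular Toeplitz matrix has no simple eigenvalue. So $B_*$ has an entry
$\sigma\ne0$ on the $p$th subdiagonal and an entry $\tau\ne0$ on the $l$th
superdiagonal, for some $p,l\ge1$. Let $\delta$ be its diagonal entry, and put
$a=l/(p+l)$ and $b=p/(p+l)$. A diagonal similarity replaces $(\sigma,\tau)$ by
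$(\varrho^{-p}\sigma,\varrho^l\tau)$. For $\varrho^{p+l}=\sigma/\tau$ both
entries become $\sigma^a\tau^b$, for suitable branches of the powers. Hence, near
$B_*$,
\[
\lambda=\delta+u\;,\qquad u=C\sigma^a\tau^b\;,
\]
with a constant $C$. The mean of the eigenvalues is $\delta$, and $\lambda$ is
strictly to the right of the others, so $\Re u>0$. Denoting by $X_\sigma,X_\tau$
the off-diagonal entries of $X\in\mc S$, we compute
\[
\lambda''[X,X]=-ab\,u\,\ell(X)^2\;,\qquad
\ell(X)=\frac{X_\sigma}\sigma-\frac{X_\tau}\tau\;.
\]
Thus the form \eqref{H} is a difference of two squares of real linear forms, and
$J$ has at most one positive and one negative eigenvalue. By \eqref{grad},
\[
\ell(G_*)=\beta\bar u\;,\qquad
\beta=\frac{a}{(n-p)|\sigma|^2}-\frac{b}{(n-l)|\tau|^2}\in\bb R\;,
\]
whence $\Re\lambda''[G_*,G_*]=-ab\,\beta^2|u|^2\Re u\le0$. The trace of $H$ is
zero, because \eqref{H} is odd under $X\mapsto\rmi X$. Therefore
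\[
\operatorname{trace}J=-\Re\langle E_*,HE_*\rangle\ge0\;.
\]
It follows that $r$ is the largest eigenvalue of $J$, and $r<1$ by Theorem
\ref{teo:2}.
\end{proof}

In the tridiagonal case the rate can be written down.

\begin{proposition}
\label{prop:rate}
In case 1) of Theorem \ref{teo:1}, let $t$ and $w$ be the parameters of $B_*$,
and put
\[
\nu=\frac{N'(t)}{N(t)}\;,\qquad a_1=\kappa(t)(\cosh2t-\nu\sinh2t)\;,\qquad
a_2=\kappa(t)\cosh2t\;.
\]
Then $r$ is the positive root of
\begin{equation}
\label{rate}
|w|^2r^2-(a_2-a_1)(\Re w)\,r-a_1a_2=0\;,
\end{equation}
and $r\le a_2/|w|\le q$.
\end{proposition}

\begin{proof}
The maps $M_\eps$ and $\Phi$ are the two compositions of $E\mapsto z$ and
$z\mapsto(B(z)-A)/\eps$. So their derivatives at the fixed point have the same
nonzero eigenvalues. We differentiate
$\log\Phi=\frac12(\log\sigma(z)-\log\tau(z))$, using \eqref{step},
$\kappa'=-\nu\kappa$, $\sigma(z)=wz$ and $\tau(z)=w/z$. This gives
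\[
d\log\Phi=\frac{-a_1\,dt+\rmi\,a_2\,d\varphi}{w}\;.
\]
This real-linear map has trace $(a_2-a_1)\Re w/|w|^2$ and determinant
$-a_1a_2/|w|^2$. Since $|\nu|<1$ and $\nu t\ge0$, we have $0<a_1\le a_2$. So the
positive eigenvalue dominates, and the norm of the map is $a_2/|w|$. The bound by
$q$ is \eqref{cert}.
\end{proof}

\begin{remark}
For any structure, averaging restores local convergence. If $E_{k+1}$ is the
normalization of $(1-h)E_k+hM_\eps(E_k)$, the derivative at $E_*$ is
$(1-h)I+hJ$. By Theorem \ref{teo:2}, a nondegenerate maximizer is attracting for
all $0<h<2/(1+r)$. Shortened steps of this kind are well known; see
\cite{GO11,GGMO}. The next section shows that some such safeguard is necessary.
\end{remark}

\section{Examples}
\label{sec:5}

\subsection*{Example 1}
Take the first example of \cite{BGN}, with $n=12$, $\sigma_0=(-1+\rmi)/10$,
$\delta_0=(-3+4\rmi)/10$, $\tau_0=2+\rmi$ and $\eps=0.5$. The minimum of $\Psi$ is
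attained at $\rme^{2t}\approx0.075$ and is $\approx0.45327$, in agreement with
the value computed there. We find $w\approx0.369+0.491\rmi$,
$a_1\approx0.0235$ and $a_2\approx0.267$, so that \eqref{rate} gives
$r\approx0.295$. The error in $\Re\lambda_k$ should then decay by the factor
$r^2\approx0.087$ per step. The errors listed in \cite[Table 1]{BGN} for $k=5$
and $k=7$ give the same factor.

\subsection*{Example 2}
We now show that Theorem \ref{teo:1} does not extend to all Toeplitz matrices.
Let $\eps=1$ and
\[
A_R=\begin{pmatrix}
-R^4&R^6&-R^8\\
R^2+\rmi R&-R^4&R^6\\
1+\rmi&R^2+\rmi R&-R^4
\end{pmatrix}\;,\qquad R>0\;.
\]
Here $\mc S$ consists of all $3\times3$ Toeplitz matrices. Below, $o(1)$ refers
to $R\to\infty$.

\begin{theorem}
\label{teo:4}
For all sufficiently large $R$ the following holds for $A=A_R$.

1) For every $E\in\mc S$ with $\|E\|\le1$, the matrix $A+E$ has only one
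rightmost eigenvalue, and this is simple.

2) The set $\Lambda^{\mc T}_1(A)$ has a unique rightmost point, equal to
$R^2\big(\frac{3-\rmi}4+o(1)\big)$, which is attained by a unique perturbation
$E_*$. This is a nondegenerate maximizer, but it is unstable, with
$r=\frac32+o(1)$.

3) Algorithm~1 converges to an attracting cycle of period two, with
\[
\lim_{k\to\infty}\lambda_{2k}=R^2\Big(\frac{1-\rmi}2+o(1)\Big)\;,\qquad
\lim_{k\to\infty}\lambda_{2k+1}=R^2\Big(\frac12+o(1)\Big)\;.
\]
\end{theorem}

\begin{proof}
Let $E\in\bb C^{3\times3}$ with $\|E\|\le5/4$, and put
$\Gamma=2+\rmi+E_{31}$ and $L=\mathrm{diag}(1,R^2,R^4)$. Uniformly in $E$,
\[
R^{-4}L(A_R+E)L^{-1}=\begin{pmatrix}
-1&1&-1\\ 1+\eta_1&-1&1\\ \Gamma-1&1+\eta_2&-1
\end{pmatrix}+\bigo(R^{-4})\;,\qquad\eta_j=\frac{\rmi}{R}+\bigo(R^{-2})\;.
\]
The characteristic polynomial of this matrix, in the variable $u$, is
\begin{equation}
\label{char}
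u\,(u^2+3u+\Gamma-\eta_1-\eta_2)+\eta_1\eta_2+\bigo(R^{-4})\;,
\end{equation}
where the remainder refers to the coefficients.

The roots of $u^2+3u+\Gamma$ have negative real part. Indeed, a root $x+\rmi y$
with $x\ge0$ would give $\Re\Gamma\le y^2$ and $|\Im\Gamma|\ge3|y|$, hence
$9\Re\Gamma\le(\Im\Gamma)^2$. This is impossible, since $\Re\Gamma\ge3/4$ and
$|\Im\Gamma|\le9/4$. By compactness, for large $R$ two roots of \eqref{char} have
real part below a fixed negative number. The third is simple and equals
$R^{-2}/\Gamma+\bigo(R^{-3})$. This proves 1), and shows that
\begin{equation}
\label{lim}
R^{-2}\lambda(A_R+E)\longrightarrow\frac1{2+\rmi+E_{31}}
\end{equation}
uniformly for $\|E\|\le5/4$.

These functions are holomorphic, so on the closed unit ball $\mc B$ of $\mc S$
all their derivatives converge as well. Let $K\in\mc S$ be the matrix with $1$ in
position $(3,1)$ and zeros elsewhere. The gradient of the limit is
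$-\bar\Gamma^{-2}K\neq0$. Hence the iteration maps $M^R\colon\mc B\to\mc B$ of
$A_R$ converge in $C^1$ to
\[
M^\infty(E)=-\frac{\Gamma}{\bar\Gamma}\,K\;.
\]
This map takes its values on the circle of unimodular multiples of $K$. For
$x\in\bb R$ put $E(x)=-\frac{1+\rmi x}{1-\rmi x}K$. At $E(x)$ we have
$\Gamma=\big(1+3x^2+\rmi(1-x)^2\big)/(1+x^2)$, and so
\[
M^\infty(0)=E(\tfrac12)\;,\qquad M^\infty(E(x))=E(f(x))\;,\qquad
f(x)=\frac{(1-x)^2}{1+3x^2}\;.
\]
We shall use the values
\[
f(\tfrac13)=\tfrac13\;,\quad f'(\tfrac13)=-\tfrac32\;,\qquad
f(0)=1\;,\quad f(1)=0\;,\quad f'(1)=0\;.
\]

We prove 2). The function $1/\Gamma$ maps $\mc B$ onto the disk with center
$(2-\rmi)/4$ and radius $1/4$. Its rightmost point $(3-\rmi)/4$ is attained only
at $E(\frac13)$. By \eqref{lim}, all maximizers of $\Re\lambda(A_R+E)$ on $\mc B$
tend to $E(\frac13)$. The gradient does not vanish, so they lie on the sphere and
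are fixed points of $M^R$. The derivative of $M^\infty$ at $E(\frac13)$ has rank
one, with eigenvalues $-3/2$ and $0$. So $E\mapsto E-M^R(E)$ is injective on a
fixed neighborhood of $E(\frac13)$ for large $R$, and the maximizer is unique.
The eigenvalues of its operator $J$ tend to $-3/2$ and $0$. Now 2) follows from
Theorem \ref{teo:2}.

We prove 3). The first four iterates of $0$ under $M^\infty$ are $E(x)$ with
\[
x=\tfrac12\;,\quad\tfrac17\;,\quad\tfrac9{13}\;,\quad\tfrac4{103}\;.
\]
For $0\le x\le1/20$ we have $0\le1-f(x)\le2x+2x^2\le2.1\,x$, whence
\[
0\le f(f(x))\le(1-f(x))^2\le x/4\;.
\]
So the even iterates tend to $E(0)=-K$ and the odd ones to $E(1)=-\rmi K$. Since
$f'(1)=0$, the derivative of $M^\infty\circ M^\infty$ vanishes at $-K$. Let
$U\subset\mc B$ be the set of points within a small distance of $-K$, chosen so
that this derivative has norm at most $1/4$ on $U$. For large $R$, the map
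$M^R\circ M^R$ is a contraction of $U$ into itself, and its fixed point tends to
$-K$ as $R\to\infty$. Moreover, some fixed even iterate of $0$ under $M^\infty$
lies in the relative interior of $U$, so the same iterate under $M^R$ lies in $U$
for large $R$. Thus Algorithm~1 converges to an attracting cycle close to
$\{-K,-\rmi K\}$. At these two points $1/\Gamma$ equals $(1-\rmi)/2$ and $1/2$,
and \eqref{lim} gives the stated limits.
\end{proof}

\begin{remark}
The real parts along the cycle are both close to two thirds of the true abscissa.
The failure is not a matter of a special choice of entries. For fixed large $R$,
the proof applies to every Toeplitz matrix sufficiently close to $A_R$. Also,
\eqref{lim} was proved for all $E\in\bb C^{3\times3}$, so the same conclusions
hold for the unstructured iteration $B_{k+1}=A+\eps y_kx_k^*$ of \cite{GO11}.
\end{remark}

\subsection*{Example 3}
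Finally, the number two in Theorem \ref{teo:3} is optimal.

\begin{proposition}
There is a $3\times3$ Toeplitz matrix with three nonzero diagonals which has, for
$\eps=1$, a nondegenerate maximizer with $r>1$.
\end{proposition}

\begin{proof}
Let $\tau^2=8+4\rmi$ and $\omega=-6+4\rmi$, and let $\mc S$ be the structure of
\[
B=\begin{pmatrix}0&R^6\tau&R^8\omega\\0&0&R^6\tau\\1&0&0\end{pmatrix}\;.
\]
Let $L$ and $K$ be as above. For bounded $X\in\mc S$, the characteristic
polynomial of $R^{-4}L(B+X)L^{-1}$ tends, as $R\to\infty$, to
\[
u^3-(1+X_{31})(\omega u+\tau^2)\;.
\]
For $X=0$ its roots are $1+\rmi$, $2\rmi$ and $-1-3\rmi$. So on a fixed
neighborhood of $X=0$ the rightmost eigenvalue is unique and simple for large
$R$. Moreover, $R^{-4}\lambda(B+X)$ converges there, with all derivatives, to
$g^{-1}(1+X_{31})$. Here $g^{-1}$ is the local inverse of
$g(u)=u^3/(\omega u+\tau^2)$ near $u=1+\rmi$, where
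\[
g=1\;,\qquad g'=-1-2\rmi\;,\qquad g''=3+8\rmi\;.
\]

Put $E_*=G(B)/\|G(B)\|$ and $A=B-E_*$. Then $E_*\to(g'/|g'|)K$. So for large $R$
the matrix $A$ has the structure $\mc S$, and $E_*$ is a regular fixed point with
$\eps=1$. The form \eqref{H} converges to
$X\mapsto-|g'|\Re\big(g''X_{31}^2/(g')^3\big)$. Hence one eigenvalue of $J$,
corresponding in the limit to $X=\rmi(g'/|g'|)K$, tends to
\[
\frac1{|g'|}\,\Re\frac{g''}{g'}=-\frac{19}{5\sqrt5}<-1\;,
\]
and the others tend to $0$. The claim follows from Theorem \ref{teo:2}.
\end{proof}

\end{document}
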